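\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\claim}[2]{\vskip 10pt\noindent{\bf Claim #1:} #2\vskip 10pt
\noindent{\bf Proof of Claim #1:} }
\newcommand{\E}{\mathrel{E}}

\begin{document}
\title[Quasi-isometry of countable graphs]{Almost disjoint scales and the
quasi-isometry problem for countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-isometry of countable graphs is a complete analytic equivalence relation,
already for trees and for Cayley graphs of a free group. This settles a question
of Ferenczi, Louveau and Rosendal.
\end{abstract}

\maketitle

The purpose of this note is to determine how hard it is to classify countable
graphs up to quasi-isometry.

\begin{theorem}\label{main}
Let $E$ be an analytic equivalence relation on $2^\omega$. One can assign to each
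$x\in2^\omega$, in a Borel way, a countable tree $\Gamma_x$ and a Cayley graph
$G_x$ of the free group of countably infinite rank so that:

\noindent(1.1)\quad if $x\E y$, then $\Gamma_x$ and $\Gamma_y$ are
quasi-isometric, and there is a bi-Lipschitz bijection between $G_x$ and $G_y$;

\noindent(1.2)\quad otherwise $\Gamma_x$ and $\Gamma_y$ are not quasi-isometric,
and neither of $G_x$, $G_y$ embeds quasi-isometrically in the other.

\noindent In particular, quasi-isometry of countable connected graphs is a
complete analytic equivalence relation.
\end{theorem}

A connected graph is viewed as its vertex set with the path metric. A map $f$
between two such graphs is a \emph{$K$-embedding}, for an integer $K\geq1$, if
$$
d(a,b)/K-K\leq d(f(a),f(b))\leq Kd(a,b)+K
$$
for all $a,b$. It is a \emph{quasi-isometric embedding} if it is a $K$-embedding
for some $K$, and a \emph{quasi-isometry} if moreover the whole target lies within
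bounded distance of its image. The connected graphs with vertex set $\omega$ form
a standard Borel space, on which quasi-isometry is analytic. An analytic
equivalence relation is \emph{complete} if every analytic equivalence relation on
a standard Borel space (equivalently, on $2^\omega$) is Borel reducible to it.

Louveau and Rosendal \cite{LR} found the first natural complete relations, all of
them relations of mutual embeddability. Ferenczi, Louveau and Rosendal \cite{FLR}
then showed that isomorphism of separable Banach spaces is complete. In the same
paper they asked for combinatorial realisations of the complete relation, and
proposed quasi-isometry of countable graphs as a candidate. Theorem \ref{main}
confirms their proposal. The locally finite case had been determined by Thomas; we
quote his result as it is recorded in \cite{FLR}.

\begin{theorem}\cite{Th}
Quasi-isometry of connected locally finite graphs is Borel bireducible with the
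complete $K_\sigma$ equivalence relation.
\end{theorem}

So vertices of infinite degree, and infinite generating sets, cannot be avoided in
Theorem \ref{main}. The nearest recent work concerns small-scale structure: Dai,
Deng, Shi, Wu and Yang \cite{D}, and Gao, Nies and Paolini \cite{GNP}, proved that
topological isomorphism of procountable groups is complete, the latter by way of
uniform homeomorphism of ultrametric spaces. Our proof starts from an arbitrary
analytic equivalence relation and uses none of these completeness theorems.

One ingredient has a precedent in abelian group theory. Kolman and Shelah \cite{KS}
obtain large families of very different subgroups of the Baer--Specker group by
attaching almost disjoint sets of primes to the nodes of a tree. The primes
dividing an element survive an embedding up to a finite error, and almost
disjointness makes this error harmless. We use lengths in the place of primes. A
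quasi-isometry may destroy finitely many small scales, but it preserves the large
ones up to a constant factor, so almost disjoint sets of widely separated lengths
behave like types. To each $z\in2^\omega$ we attach an infinite ladder $\Lambda_z$
built from such a set, and we show that $\Lambda_z$ embeds quasi-isometrically in
$G_x$ exactly when $z\E x$.

Some other ingredients also have precedents. Bowditch \cite{B} used sparse sets of
loop lengths to distinguish continuum many finitely generated groups. The plan of
reading an analytic set off the objects which embed in a space built on a tree is
that of \cite{FLR}. Lemma \ref{chains} takes the place of the normal form for
trees in \cite{LR}, and is modelled on word length in the free abelian topological
groups of Graev \cite{G}. Lemma \ref{block} is a form of the familiar fact that
quasi-isometries respect the one-ended pieces of a free product; compare
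\cite{PW}.

For descriptive set theory we follow \cite{K}. We write $x|n$ for the initial
segment of $x$ of length $n$. Rooted trees have levels indexed by $\omega$, their
branches are infinite, and a node counts as lying below itself. All objects
depending on $x$ will be subsets of, or functions and relations on, fixed countable
sets, with membership a Borel condition on $x$. Enumerating their vertices
therefore gives Borel maps into the space of graphs on $\omega$.

We first turn $E$ into a family of weighted trees.

\begin{lemma}\label{chains}
One can assign to each $x\in2^\omega$, in a Borel way, a countable rooted tree
$T_x$ in which every node $t$ of level $n$ carries a label $\ell(t)\in2^n$ and a
weight $\|t\|\in\omega$, so that:

\noindent(a)\quad if $s$ lies below $t$, then $\ell(s)\subseteq\ell(t)$ and
$\|s\|\leq\|t\|$;

\noindent(b)\quad $T_x$ has a branch with labels $x|n$ on which all weights are
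$0$;

\noindent(c)\quad if $T_x$ has a branch with labels $z|n$ and bounded weights,
then $z\E x$;

\noindent(d)\quad if $x\E y$, then some isomorphism $T_x\to T_y$ preserves labels
and changes each weight by at most $1$.
\end{lemma}

\begin{proof}
Write $E$ as the projection of a closed set
$W\subseteq2^\omega\times2^\omega\times\omega^\omega$. For $n\geq1$ let $V_n$ be
the free abelian group on the countable set $\{b|n:b\in W\}$. Put $V_0=0$ and
$b|0=0$, and regard the groups $V_n$ as pairwise disjoint. For $t\in V_n$ let
$\|t\|$ be the sum of the absolute values of its coefficients. Restriction induces
homomorphisms $V_{n+1}\to V_n$ which do not increase $\|\cdot\|$. Let $\partial$ be
the homomorphism from $V_n$ to the free abelian group on $2^n$ given by
$\partial(u,v,s)=v-u$. It commutes with restriction.

The $n$th level of $T_x$ consists of those $t\in V_n$ for which $x|n+\partial t$ is
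one of the free generators, and that generator is $\ell(t)$. The predecessors of a
node are its restrictions. Then (a) is clear, and the zero elements of the groups
$V_n$ witness (b). If $x\E y$, choose $b=(y,x,\beta)\in W$. As
$$
y|n+\partial(t+b|n)=x|n+\partial t,
$$
the translation $t\mapsto t+b|n$ on level $n$ witnesses (d).

For (c), let $\langle t_n:n<\omega\rangle$ be the branch. Each member of the
support of $t_n$ has an extension in the support of $t_{n+1}$. The sizes of the
supports are thus non-decreasing, and they are bounded. So for large $n$
restriction is a bijection between consecutive supports, and it preserves
coefficients. Since $W$ is closed, there are finitely many points
$b_i=(x_i,y_i,\beta_i)\in W$ and integers $m_i$ with $t_n=\sum_im_i(b_i|n)$ for all
large $n$. Take $n$ so large that distinct points among $x,z,x_i,y_i$ have distinct
restrictions. The equation $z|n=x|n+\partial t_n$ then gives
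$$
z-x=\sum_im_i(y_i-x_i)
$$
in the free abelian group on $2^\omega$. Apply the homomorphism to ${\bf Z}$ which
is $1$ on the $E$-class of $x$ and $0$ on the other generators. The right side goes
to $0$, and hence $z\E x$.
\end{proof}

We shall also need a fact about cut vertices. A \emph{block} of a connected graph
$H$ is a maximal $2$-connected subgraph, or an edge lying on no cycle. A block $B$
is isometrically embedded in $H$, and each vertex $p$ of $H$ has a unique nearest
vertex $\pi(p)$ in $B$. If $\pi(p)\neq\pi(q)$, then every path from $p$ to $q$
passes through $\pi(p)$.

\begin{lemma}\label{block}
Let $f:\Lambda\to H$ be a $K$-embedding of connected graphs, and put $D=5K^2$ and
$R=KD+3K$. Suppose that deleting a ball of radius $D$ never disconnects $\Lambda$,
and that $f(\Lambda)$ has diameter greater than $4R$. Then $f(\Lambda)$ lies within
distance $R$ of a single block of $H$.
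\end{lemma}

\begin{proof}
Let $v$ be a vertex of $H$. The set $\{a:d(f(a),v)\leq2K\}$ has diameter at most
$D$. Let $O$ be the ball of radius $D$ about one of its points, or let
$O=\emptyset$ if it has none. Then $f(O)$ lies within distance $R$ of $v$. Adjacent
vertices outside $O$ have images at distance at most $2K$, and a geodesic between
these images misses $v$. Hence $f(\Lambda\setminus O)$ lies in one component of
$H\setminus\{v\}$. This shows:

\noindent$(*)$\quad no vertex $v$ separates two points of $f(\Lambda)$ which are
both further than $R$ from $v$.

Choose $p,q\in f(\Lambda)$ with $d(p,q)>4R$, and a geodesic joining them. A vertex
at which this geodesic passes from one block to another separates $p$ from $q$. So
by $(*)$ the geodesic, apart from its first and last $R$ edges, lies in one block
$B$. Thus $p$ and $q$ are within distance $R$ of $B$.

Suppose that $r\in f(\Lambda)$ is further than $R$ from $B$, and let $v=\pi(r)$.
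One of $p,q$, say $p$, is further than $2R$ from $v$. Then $\pi(p)\neq v$, so $v$
separates $r$ from $p$, contrary to $(*)$.
\end{proof}

\vskip 10pt
\noindent We turn to the proof of Theorem \ref{main}.

\begin{proof}
List $2^{<\omega}$ without repetitions as $u_0,u_1,\dots$, in order of
non-decreasing length, so that $u_i$ has length at most $i$. Put $\nu(u_i)=i^2$.
The sets $\{\nu(z|n):n<\omega\}$, for $z\in2^\omega$, are our almost disjoint
family. To a node $t$ of level $n$ in $T_x$ give the length
$$
\lambda(t)=2^{\nu(\ell(t))+\min(\|t\|,n)}.
$$
If $\ell(t)=u_j$, then $j^2\leq\log_2\lambda(t)\leq j^2+j$. In particular $\lambda$
is bounded on each level, and it at least doubles from a node to each of its
children.

To form $\Gamma_x$, join each node of $T_x$ to its children, and attach at each
node $t$ one infinite ray and one finite path of length $\lambda(t)$. Call this
finite path the \emph{hair} at $t$.

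The graph $G_x$ is made in three steps. First we define a graph $X_x$ with two
special vertices $a_t,b_t$ for each $t\in T_x$. Join $a_t$ to $b_t$ by a path of
length $\lambda(t)$, the \emph{rung} of $t$. If $t$ is a child of $s$, join also
$a_s$ to $a_t$, and $b_s$ to $b_t$, by paths of length $\lambda(t)$. All these
paths have disjoint interiors, and we call them \emph{segments}. The \emph{ear} of
$t$ is the union of the three segments just assigned to $t$; the ear of the root is
its rung. Since $X_x$ is obtained from an edge by repeatedly adding paths between
distinct old vertices, it is $2$-connected.

Next let $Y_x$ be $X_x$ with infinitely many leaves attached at every vertex. We
take its vertex set to be $X_x\times\omega$.

Finally fix a vertex $o$ of $Y_x$, let $F_x$ be the free group with basis
$Y_x\setminus\{o\}$, and identify $o$ with $1$. Let $G_x$ be the Cayley graph of
$F_x$ for the generating set
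$$
\{v^{-1}v':v,v'\text{ are adjacent in }Y_x\}.
$$
It is the union of the translates $gY_x$ for $g\in F_x$. The bipartite graph
joining each translate to its vertices is a tree: it is the universal cover of the
graph with two vertices and one edge between them for each $v\in Y_x$. So every
cycle of $G_x$ lies in one translate. The blocks of $G_x$ are therefore the
translates of $X_x$, together with single edges.

\claim{1}{(1.1) holds.}
Let $x\E y$. The isomorphism of Lemma \ref{chains}(d) multiplies each $\lambda(t)$
by $1/2$, $1$ or $2$. Regard edges as unit intervals, and stretch each hair and
each segment linearly. This gives $2$-bi-Lipschitz homeomorphisms
$\Gamma_x\to\Gamma_y$ and $X_x\to X_y$. Hence $\Gamma_x$ and $\Gamma_y$ are
quasi-isometric.

Let $Q$ be the set of pairs of vertices $(v,v')\in X_x\times X_y$ such that $v'$ is
within distance $1$ of the image of $v$. Both projections of $Q$ are onto, with
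countable fibres. So there are bijections of $Q\times\omega$ with $X_x\times\omega$
and with $X_y\times\omega$ which lie over these projections. They compose to a
bijective quasi-isometry $\beta:Y_x\to Y_y$. As distinct vertices are at distance
at least $1$, the map $\beta$ is bi-Lipschitz.

The assignment $v\mapsto\beta(o)^{-1}\beta(v)$ takes the basis of $F_x$ to a basis
of $F_y$. The resulting isomorphism sends $v^{-1}v'$ to $\beta(v)^{-1}\beta(v')$.
Thus it and its inverse send generators to words of bounded length, so it is a
bi-Lipschitz bijection from $G_x$ to $G_y$.

\vskip 10pt
For the rest of the proof fix $x,z\in2^\omega$ and put $\lambda_n=2^{\nu(z|n)}$.
Let $\langle s_n:n<\omega\rangle$ be the branch of $T_z$ given by Lemma
\ref{chains}(b), so that $\lambda(s_n)=\lambda_n$. Say that a sequence of nodes
$t_n$ \emph{converges} if there is a branch each of whose nodes lies below $t_n$
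for all large $n$.

\claim{2}{Suppose that nodes $t_n\in T_x$, defined for all large $n$, converge, and
that the ratios $\lambda(t_n)/\lambda_n$ are bounded away from $0$ and $\infty$.
Then $z\E x$.}
Choose $c$ with $|\log_2\lambda(t_n)-\nu(z|n)|\leq c$. Let $n>c$, and write
$z|n=u_i$ and $\ell(t_n)=u_j$, so that $i\geq n>c$. If $j>i$, then
$\log_2\lambda(t_n)\geq i^2+2i+1$. If $j<i$, then $\log_2\lambda(t_n)\leq i^2-i$.
Both are impossible, so $\ell(t_n)=z|n$. It follows that $t_n$ has level $n$ and
$\min(\|t_n\|,n)\leq c$, that is, $\|t_n\|\leq c$. By Lemma \ref{chains}(a), the
limit branch has labels $z|k$ and weights at most $c$. Now apply Lemma
\ref{chains}(c).

\claim{3}{If $\Gamma_z$ and $\Gamma_x$ are quasi-isometric, then $z\E x$.}
Choose $K$-embeddings $f:\Gamma_z\to\Gamma_x$ and $g:\Gamma_x\to\Gamma_z$ such that
$fg$ and $gf$ move points by at most $K$. In either tree let the \emph{core}
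consist of the nodes and the attached rays, and let the \emph{depth} $\delta(a)$ be
the distance from $a$ to the core.

Suppose that $a$ is in the core and that $f(a)$ lies on the hair at $t$. There is a
two-way infinite path through $a$, and the images of both its halves leave this
finite hair. So the two halves contain vertices $p$ and $q$, respectively, whose
images are within distance $2K$ of $t$. Then $d(a,p)\leq d(p,q)\leq5K^2$, whence
$\delta(f(a))\leq5K^3+3K$. The same argument applies to $g$. Consequently there is
a constant $c$ such that, for all vertices $a$,
$$
\delta(a)/c-c\leq\delta(f(a))\leq c\,\delta(a)+c,\eqno(**)
$$
and likewise for $g$.

Fix an integer $r$ so large that, under $f$ and under $g$, vertices of depth at
least $r$ have images of depth greater than $2K$. Adjacent vertices of depth at
least $r$ then have their images on the same hair. So, for large $n$, the part of
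the hair at $s_n$ of depth at least $r$ is mapped into a single hair, say the one
at $t_n\in T_x$.

Applying $(**)$ to the tip $a$ of the hair at $s_n$ gives
$\lambda(t_n)\geq\lambda_n/c-c$. Similarly, $g$ maps the part of the hair at $t_n$
of depth at least $r$ into a single hair. For large $n$ this is the hair at $s_n$,
because $f(a)$ belongs to that part and $d(gf(a),a)\leq K$. Hence also
$\lambda_n\geq\lambda(t_n)/c-c$. So the ratios $\lambda(t_n)/\lambda_n$ are bounded
away from $0$ and $\infty$.

Applying $(**)$ to the vertex of depth $r$ on the hair at $s_n$ shows that
$d(t_n,f(s_n))$ is bounded. Hence $d(t_n,t_{n+1})$ is bounded. The levels of the
$t_n$ tend to infinity, since $\lambda(t_n)$ does. Therefore, for each $k$, the
predecessor of $t_n$ of level $k$ is eventually constant. The $t_n$ converge, and
Claim 2 applies.

\vskip 10pt
Let $\Lambda_z\subseteq X_z$ be the union of the ears of the nodes $s_n$. It is a
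subdivided infinite ladder. For $n\geq1$ let $C_n$ be the cycle formed by the ear
of $s_n$ and the rung of $s_{n-1}$. Its length lies between $3\lambda_n$ and
$4\lambda_n$.

\claim{4}{The ladder $\Lambda_z$, its tails $\bigcup_{n\geq m}C_n$, and the cycles
$C_n$ are all isometrically embedded in $G_z$.}
Since $X_z$ is a block of $G_z$, we may work in $X_z$. Consider a simple path which
has distinct ends in one of these subgraphs and otherwise runs outside it. Its ends
must be $a_t$ and $b_t$, for some node $t$ whose rung belongs to the subgraph. The
path begins with a whole segment of the ear of $t$ or of a child of $t$, so it is
at least as long as that rung. Thus it is not a shortcut.

\claim{5}{If $\Lambda_z$ embeds quasi-isometrically in $G_x$, then $z\E x$.}
Let $f$ be a $K$-embedding. Take a tail $\Lambda$ of $\Lambda_z$ all of whose
segments have length greater than $10K^2+2$. A ball of radius $5K^2$ in $\Lambda$
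contains at most one special vertex. Since a ladder stays connected when one vertex
or one edge is deleted, the complement of such a ball is connected. By Lemma
\ref{block}, the set $f(\Lambda)$ lies within bounded distance of one block of
$G_x$. As $f(\Lambda)$ is unbounded, this block is a copy of $X_x$. Composing $f$
with the projection to the block, and increasing $K$, we may assume that $f$ is a
$K$-embedding of $\Lambda$ into $X_x$.

For each edge of $\Lambda$ choose a geodesic in $X_x$ between the images of its
ends. Let $H_n$ be the union of the geodesics chosen for the edges of $C_n$. Then
$H_n$ is a connected graph with at most $8K\lambda_n$ edges. By Claim 4, the map
$f:C_n\to H_n$ is a $2K$-embedding for the path metrics of $C_n$ and $H_n$.
Deleting a ball does not disconnect a cycle. So for large $n$, Lemma \ref{block}
gives a block $B_n$ of $H_n$ such that $f(C_n)$ lies within a distance of $B_n$
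which is independent of $n$. For large $n$, therefore, $B_n$ has diameter at least
$\lambda_n/(2K)$ in the metric of $X_x$. In particular $B_n$ is not a single edge,
so all its vertices have degree at least $2$ in $B_n$.

Among the nodes of $T_x$ whose ears contain an edge of $B_n$, choose $t_n$ with
$\lambda(t_n)$ largest. The interior vertices of a segment have degree $2$ in
$X_x$, so $B_n$ contains a whole segment of the ear of $t_n$. Hence
$\lambda(t_n)\leq8K\lambda_n$. On the other hand, lengths at least double along
$T_x$. So the ear of any node $t$ lies within distance $4\lambda(t)$ of the vertex
$a_{\rm root}$, and $B_n$ has diameter at most $8\lambda(t_n)$ in $X_x$. Thus
$$
\lambda_n/(16K)\leq\lambda(t_n)\leq8K\lambda_n.
$$

It remains to check that the $t_n$ converge. Each graph $\bigcup_{n\geq m}H_n$ is
connected. Also, as $f$ is a $K$-embedding, any given vertex of $X_x$ lies in only
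finitely many of the $H_n$. For $t\in T_x$ let $X^t$ be the union of the ears of
$t$ and of all its descendants.

Suppose that $H_n\subseteq X^t$ for all large $n$, as is the case when $t$ is the
root. For large $m$ the connected graph $\bigcup_{n\geq m}H_n$ misses the finite
ear of $t$. The components left when this ear is deleted from $X^t$ are the graphs
$X^s\setminus\{a_t,b_t\}$, where $s$ is a child of $t$. So for one child $s$ we
have $H_n\subseteq X^s$ for all large $n$.

Continuing in this way we obtain a branch. The ears are edge-disjoint, so
$H_n\subseteq X^t$ implies that $t$ lies below $t_n$. Hence the $t_n$ converge, and
Claim 2 gives $z\E x$.

\vskip 10pt
By Claim 4, a quasi-isometric embedding of $G_z$ in $G_x$ restricts to one of
$\Lambda_z$. So Claims 3 and 5 give (1.2), and the theorem is proved.
\end{proof}

\begin{corollary}
1. Quasi-isometry of countable trees is Borel bireducible with isomorphism of
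separable Banach spaces.

\noindent 2. On Cayley graphs of the free group of countably infinite rank, each of
bi-Lipschitz equivalence, quasi-isometry and mutual quasi-isometric embeddability
is a complete analytic equivalence relation.

\noindent 3. There is a countable tree whose quasi-isometry class is not Borel.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main} and the main theorem of
\cite{FLR}. The map $x\mapsto G_x$ reduces $E$ to all three relations in the
second. For the third, apply Theorem \ref{main} to the relation which has a
non-Borel analytic set as one class and singletons as its other classes.
\end{proof}

Lemma \ref{chains} also has a consequence for abelian groups, where divisibility
can play the part of length. Torsion-free abelian groups $A$ and $B$ are
\emph{quasi-isomorphic} if there are an isomorphism $\varphi:{\bf Q}A\to{\bf Q}B$
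of their divisible hulls and an integer $m\geq1$ with $m\varphi(A)\subseteq B$ and
$mB\subseteq\varphi(A)$. For countable torsion-free abelian groups, isomorphism has
the complexity of graph isomorphism \cite{PS}, whereas mutual embeddability is
complete \cite{CT}. Below we use the classical device of marking distinguished
subgroups by primes; compare \cite{C}.

\begin{corollary}
Quasi-isomorphism of countable torsion-free abelian groups is a complete analytic
equivalence relation.
\end{corollary}

\begin{proof}
The relation is clearly analytic. Given $E$, keep the notation of the proof of
Lemma \ref{chains}. Let $M=\bigoplus_n{\bf Z}[V_n]$ be the direct sum of the group
rings, with basis elements $[t]$ for $t\in\bigcup_nV_n$. For $t\in V_n$ let $\mu_t$
be multiplication by $[t]$ on ${\bf Z}[V_n]$ and zero on the other summands. Let
$\rho$ be the endomorphism of $M$ which is induced by restriction on each
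${\bf Z}[V_{n+1}]$ and is zero on ${\bf Z}[V_0]$. For $u\in2^{<\omega}$ let
$M_{x,u}$ be spanned by the $[t]$ such that $t\in T_x$ has label $u$.

Put $L=M\oplus M$. List as $L_i(x)$, $i<\omega$, in an order independent of $x$,
the following subgroups of $L$: the two summands; the diagonal; the graphs of
$\rho$ and of all the $\mu_t$; and all the groups $M_{x,u}\oplus0$. Each quotient
$L/L_i(x)$ is free. Choose distinct odd primes $p_i$. Let $A_x\subseteq{\bf Q}L$ be
generated by $L$, the groups $p_i^{-k}L_i(x)$ for $i,k<\omega$, and the elements
$2^{-\|t\|}([t],0)$ for $t\in\bigcup_nV_n$. We have
$A_x\subseteq{\bf Z}_{(p_i)}L+{\bf Q}L_i(x)$. Hence the elements of $A_x$ which are
divisible in $A_x$ by all powers of $p_i$ span exactly ${\bf Q}L_i(x)$.

Suppose that $x\E y$, and choose $b=(y,x,\beta)\in W$. Apply $[t]\mapsto[t+b|n]$,
for $t\in V_n$, in both copies of $M$. This automorphism of $L$ takes each $L_i(x)$
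onto $L_i(y)$, and it changes weights by at most $1$. So it is a quasi-isomorphism
from $A_x$ to $A_y$, with $m=2$.

Conversely, let $\varphi$ and $m$ witness that $A_x$ and $A_y$ are
quasi-isomorphic. Then $\varphi$ takes each ${\bf Q}L_i(x)$ onto ${\bf Q}L_i(y)$.
So $\varphi=\psi\oplus\psi$, where $\psi$ commutes with $\rho$ and with all the
$\mu_t$. Thus $\psi$ acts on ${\bf Q}[V_n]$ as multiplication by a unit. This ring
is a ring of Laurent polynomials, so the unit has the form $q_n[t_n]$ with
$q_n\in{\bf Q}\setminus\{0\}$. Commutation with $\rho$ shows that $q_n=q$ is
constant and that $t_{n+1}$ restricts to $t_n$.

Let $0_n$ be the zero of $V_n$. As $[0_n]\in M_{x,x|n}$, the $t_n$ form a branch of
$T_y$ with labels $x|n$. Finally,
$$
m\varphi\big(2^{-\|t_n\|}([-t_n],0)\big)=mq\,2^{-\|t_n\|}([0_n],0)\in A_y.
$$
In every element of $A_y$ the coefficient of $([0_n],0)$ has odd denominator. So
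the weights $\|t_n\|$ are bounded, and $x\E y$ by Lemma \ref{chains}(c).
\end{proof}

\vskip 10pt
\noindent{\bf Remark}: The ladders $\Lambda_z$ do not depend on $E$. By Claims 1, 4
and 5, the set of $z$ for which $\Lambda_z$ embeds quasi-isometrically in $G_x$ is
the $E$-class of $x$. Every non-empty analytic subset of $2^\omega$ therefore
arises in this way, as the ``typeset'' of a Cayley graph.

\end{document}
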